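\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\pain}{\partial_\infty}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Finite index and finite total curvature]{A proper minimal surface of finite index in $\hd\times\R$ asymptotic to finitely many vertical lines has finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider oriented minimal surfaces with compact boundary, properly immersed in $\hd\times\R$, whose asymptotic boundary at finite height lies in finitely many vertical lines. We prove that for such surfaces finite Morse index, finite genus and finite total curvature are equivalent. We also prove that the condition on the asymptotic boundary is equivalent to quadratic area growth. For two lines, finite index implies finite total curvature without assuming properness.
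\end{abstract}

\maketitle

\section{Introduction}

By a theorem of D. Fischer-Colbrie \cite{FC}, finite index and finite total curvature are the same condition for complete oriented minimal surfaces in $\R^3$. In $\hd\times\R$ only one implication survives: finite total curvature implies finite index \cite{BS}, whereas a slice $\hd\times\{0\}$ is stable and has infinite total curvature. One may therefore ask what must be added to finite index.

R. Sa Earp and E. Toubiana \cite{SET} gave a first answer. They showed that a properly immersed, oriented, stable minimal annular end has finite total curvature if its asymptotic boundary at finite height lies in two vertical lines. In the other direction, a complete surface of finite total curvature is proper, and its asymptotic boundary at finite height consists of finitely many vertical lines \cite{HR,HNST}.

In this paper we prove that these necessary conditions, together with finite index, are sufficient (Theorem \ref{main} and Corollary \ref{char}). The number of lines is arbitrary and nothing is assumed about the topology. Equivalently, a properly immersed oriented minimal surface has finite total curvature exactly when it has finite index and quadratic area growth. For two lines we also remove properness (Theorem \ref{two}).

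\smallskip

The closest earlier result is due to L. Hauswirth, A. Menezes and M. Rodr\'iguez \cite{HMR}; see also the recent account in \cite{CR}. They obtain finite total curvature without stability, for properly immersed surfaces of finite topology each of whose ends is asymptotic to an admissible polygon at infinity. This prescribes the asymptotic boundary at heights $\pm\infty$ as well. Our theorem contains theirs in $\hd\times\R$: finite index may be replaced by finite genus, with no condition at infinite height or on the number of ends.

\smallskip

Some examples delimit these results. The saddle towers of F. Morabito and M. Rodr\'iguez \cite{MoR} are properly embedded, invariant under a vertical translation, and asymptotic at finite height to finitely many vertical lines, four in the simplest case. Their total curvature is infinite, so the asymptotic condition alone is not enough. The universal cover of a horizontal catenoid \cite{MoR,P} is complete and simply connected, has bounded curvature and infinite total curvature, and is asymptotic to four lines. So properness cannot be omitted from the statement about the genus.

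Two questions are left open. We do not know whether a properly immersed surface asymptotic to only two or three lines can have infinite genus. We also do not know whether properness can be omitted from the statement about the index when there are three or more lines.

\section{Main theorem}

All surfaces are connected, oriented, noncompact and complete, with compact, possibly empty, boundary. We write $X=(F,h):\Sigma\to\hd\times\R$ for a minimal immersion, $N$ for its unit normal, $n_3=\langle N,\partial_t\rangle$, $A$ for the second fundamental form and $K$ for the Gaussian curvature. Functions on $\hd\times\R$ are regarded as functions on $\Sigma$ through $X$. We have
\begin{equation}\label{basic}
\begin{gathered}
K=-\tfrac12|A|^2-n_3^2,\qquad \Delta h=0,\\
|\nabla h|^2=1-n_3^2,\qquad |\nabla n_3|^2=\tfrac12|A|^2(1-n_3^2).
\end{gathered}
\end{equation}
The Jacobi operator is $L=\Delta+|A|^2+n_3^2-1$, and $Ln_3=0$. The \emph{index} of $\Sigma$ is that of the form
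\[
Q(f)=\int_\Sigma |\nabla f|^2-(|A|^2+n_3^2-1)f^2
\]
on functions compactly supported in the interior of $\Sigma$.

\begin{definition}
The \emph{finite asymptotic boundary} $\pain^f\Sigma$ is the set of points of $\pain\hd\times\R$ which are limits of points of $X(\Sigma)$. A \emph{vertical line} is a set $\{p\}\times\R$ with $p\in\pain\hd$. A \emph{vertical plane} is a set $\gamma\times\R$, where $\gamma$ is a geodesic of $\hd$.
\end{definition}

\begin{definition}
Let $B_R$ be the ball of radius $R$ about a fixed point $(o,0)$ of $\hd\times\R$. We say that $\Sigma$ has \emph{quadratic area growth} if $\Area X^{-1}(B_R)\leq CR^2$ for some $C$ and all $R\geq1$. It has \emph{finite total curvature} if $\int_\Sigma|K|<\infty$.
\end{definition}

\begin{theo}\label{main}
Let $\Sigma$ be a properly immersed minimal surface in $\hd\times\R$. Then $\pain^f\Sigma$ is contained in finitely many vertical lines if and only if $\Sigma$ has quadratic area growth. In that case $\Sigma$ has finitely many ends, and the following are equivalent:
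\begin{enumerate}
\item $\Sigma$ has finite index;
\item $\Sigma$ has finite genus;
\item $\Sigma$ has finite total curvature.
\end{enumerate}
\end{theo}

As in \cite{SET}, an end \emph{converges} to a vertical plane $P$ if its distance to $P$ tends to zero at infinity and it has the same asymptotic boundary as $P$. A set is a \emph{horizontal graph} if, for some geodesic $\gamma'$, it meets at most once each curve $c\times\{t\}$ with $c$ equidistant from $\gamma'$.

\begin{theo}\label{two}
Let $\Sigma$ be a minimal surface, not assumed proper, such that $\pain^f\Sigma\subset\pain P$ for a vertical plane $P$. Suppose that $\Sigma$ has finite index or, more generally, that $|A|$ is bounded. Then $\Sigma$ is proper and has finite total curvature. Each end converges to $P$, and each embedded end is a horizontal graph outside a compact set.
\end{theo}

We use the following known results.

\begin{enumerate}
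\item[(A)] A complete surface of finite total curvature has finite topology \cite{Hu}, and its intrinsic balls have at most quadratic area growth \cite{Ha}. Conversely, finite topology, at most quadratic intrinsic area growth and $K\leq0$ outside a compact set imply finite total curvature \cite{Li}. A compact boundary is handled by capping it off with disks.
\item[(B)] A minimal annular end of finite total curvature in $\hd\times\R$ is proper, and its finite asymptotic boundary consists of finitely many vertical lines \cite{HR,HNST}.
\item[(C)] A minimal surface of finite index is stable outside a compact set \cite{FC}. Hence $|A|$ is bounded on it \cite{RST}.
\item[(D)] A parabolic stable minimal surface without boundary in $\hd\times\R$ is a vertical plane or a vertical graph. In the second case $n_3$ does not vanish, and the domain is $\hd$ or is bounded by complete geodesics \cite[Theorem 1, Corollary 2, Lemma 3]{MaR}.
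\end{enumerate}

Theorem \ref{main}, (A) and (B) give the following characterization.

\begin{coro}\label{char}
A minimal surface in $\hd\times\R$ has finite total curvature if and only if it is proper, has finite index, and its finite asymptotic boundary is contained in finitely many vertical lines. Here finite index may be replaced by finite genus, and the last condition by quadratic area growth.
\end{coro}

\bigskip

\noindent\emph{Proof of Theorem \ref{main}.}
Steps \ref{hull}--\ref{genus} prove everything except $(1)\Rightarrow(2)$, which occupies Steps \ref{limit}--\ref{end}. For that implication we attach a sign to each critical point of $h$. Far away, these points form finite groups of constant sign, and each group produces an unstable variation.

If $u$ is the hyperbolic cosine of the distance to a point of $\hd$, or the hyperbolic sine of the signed distance to a geodesic, then $\Hess u=u\,g_{\hd}$. Hence on $\Sigma$
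\begin{equation}\label{lin}
\Delta u=(1+n_3^2)u .
\end{equation}
The letter $C$ denotes constants which may depend on $\Sigma$, but not on the point or the height under consideration.

\begin{step}\label{hull}
Let $H\subset\hd$ be an open half-plane whose closure misses $F(\partial\Sigma)$, and let $q\in\Sigma$ with $F(q)\in H$. Then $q$ lies in a connected set $Y\subset\Sigma$ such that $F(Y)\subset H$, $F(Y)$ is unbounded and $h(Y)$ is bounded.
\end{step}

\noindent\emph{Proof of Step \ref{hull}.}
This is a form of the maximum principle of \cite[Theorem 3.1]{NST}. We give a proof that will also serve for Theorem \ref{two}. Let $d$ be the distance to $\partial H$ on $H$, let $2d_0=d(F(q))$ and fix $0<c<\tanh d_0$. Put $\beta=c(t-h(q))$ and
\[
f=d+c^{-1}\log\cos\beta\quad\text{for }|\beta|<\pi/2,\qquad Z=\{f>d_0\}.
\]
Suppose that the restriction of $f$ to a minimal surface has a critical point in $Z$. The tangent plane there is spanned by the horizontal unit vector orthogonal to $\nabla d$ and by $\sin\beta\,\nabla d+\cos\beta\,\partial_t$. On these two vectors $\Hess f$ takes the values $\tanh d$ and $-c$. Thus $\Delta f=\tanh d-c>0$, and the point is not a local maximum.

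Let $Y$ be the component of $X^{-1}(Z)$ containing $q$. If $F(Y)$ were bounded, then $\overline Y$ would be compact and $f$ would have a maximum in $Y$. \qed

\medskip

\noindent\textbf{Notation.} Suppose that $\pain^f\Sigma\subset\{p_1,\dots,p_k\}\times\R$. Let $\D\subset\hd$ be the closed convex hull of $p_1,\dots,p_k$ and of a disk containing $F(\partial\Sigma)$. A point outside $\D$ lies in a half-plane whose closure in $\hd\cup\pain\hd$ misses that of $\D$. So Step \ref{hull} gives
\begin{equation}\label{confined}
F(\Sigma)\subset\D .
\end{equation}

For each $i$ we take half-plane coordinates $(x,y)$ with $p_i=\infty$. After a dilation we may assume that $\D\subset\{|x|\leq\delta\}$, where $\delta<1$ is a small absolute constant fixed below. We may also assume that the \emph{cusps} $\D\cap\{y\geq1\}$ are pairwise disjoint and miss $F(\partial\Sigma)$. Their complement in $\D$ is bounded.

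Over a cusp we put $b=\log y$, $u=x/y$, $e=y\partial_x$, and
\[
\Pi=(b,h),\qquad \eps=|e^\top|^2=1-\langle N,e\rangle^2=N_1^2+N_2^2,
\]
where $N_1$ is the component of $N$ along $y\partial_y$ and $N_2=n_3$. The map $\Pi$ is proper into the half-plane $\{b\geq0\}$ of $\R^2$, and
\begin{equation}\label{cusp}
\langle\nabla\Pi^i,\nabla\Pi^j\rangle=\delta_{ij}-N_iN_j,\qquad \Delta b=-\eps,\qquad |u|\leq\delta e^{-b}.
\end{equation}
Since $e^\top=\nabla u+u\nabla b$ and $u$ satisfies \eqref{lin}, we have
\begin{equation}\label{tilt}
\eps\leq2|\nabla u|^2+2u^2\leq\Delta u^2 .
\end{equation}

\begin{step}\label{area}
If $\pain^f\Sigma\subset\{p_1,\dots,p_k\}\times\R$, then the area of $\Sigma$ in every unit ball of $\hd\times\R$ is at most $C$.
\end{step}

\noindent\emph{Proof of Step \ref{area}.}
We first work over one cusp. Let $D_r(z)\subset\R^2$ be the Euclidean disk of radius $r$ about a point $z$ with $b(z)\geq5$, and put $\mu_r(z)=\Area\Pi^{-1}(D_r(z))$. We claim that
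\begin{equation}\label{doubling}
\mu_3(z)\leq C\mu_{1/2}(z).
\end{equation}
The device of correcting a test function by the square of a bounded coordinate comes from \cite{CKMR}. A general Euclidean doubling theorem of this kind is proved in \cite{CM}.

Let $\psi(w)=e^{-8|w|^2}$ on $\R^2$. Its Euclidean Laplacian $\Delta_0\psi$ is positive for $|w|\geq1/2$. Let $\lambda=\sup(\|D^2\psi\|+|D\psi|)$. By \eqref{cusp} and \eqref{tilt}, the function $\Phi=\psi(\Pi-z)+\lambda u^2$ satisfies
\[
\Delta\Phi\geq(\Delta_0\psi)(\Pi-z).
\]
We fix $\delta$ so that $e^{-128}+\lambda\delta^2<e^{-72}$, and take a regular value $c$ of $\Phi$ between these two numbers. The set $U=\{\Phi>c\}\cap\Pi^{-1}(D_4(z))$ is relatively compact in $\Pi^{-1}(D_4(z))$ and contains $\Pi^{-1}(D_3(z))$. By the divergence theorem $\int_U\Delta\Phi\leq0$. Hence $\int_U(\Delta_0\psi)(\Pi-z)\leq0$, which gives \eqref{doubling}.

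Next, multiply \eqref{tilt} by a cutoff function of $\Pi-z$ and integrate by parts twice. This yields
\[
\int_{\Pi^{-1}(D_1(z))}\eps\leq Ce^{-2b(z)}\mu_2(z).
\]
Let $0\leq\varphi\leq1$ be smooth, supported in $D_1(0)$ and equal to $1$ on $D_{1/2}(0)$. Put $m(z)=\int\varphi(\Pi-z)$. The divergence theorem for the fields $\varphi(\Pi-z)\nabla\Pi^i$, with \eqref{cusp} and \eqref{doubling}, gives
\[
|Dm(z)|\leq C\int_{\Pi^{-1}(D_1(z))}\eps\leq Ce^{-2b(z)}m(z).
\]
We integrate this inequality along the polygonal path through $(5,0)$, $(B,0)$, $(B,t)$ and $(b,t)$, where $B>b$. We get
\[
m(b,t)\leq m(5,0)\exp\big(C+Ce^{-2B}|t|\big).
\]
Letting $B\to\infty$ shows that $m$ is bounded. Hence $\mu_3(z)\leq C$ whenever $b(z)\geq5$.

It remains to treat the compact set $\D_0$ obtained by removing the sets $\{b>5\}$ from $\D$. Let $0\leq\zeta\leq1$ be a compactly supported smooth function on $\hd$ equal to $1$ near $\D_0$. Let $r$ be the distance to $o$, let $\Lambda$ be the maximum of $\cosh r$ on $\operatorname{supp}\zeta$, and put $w=\zeta(\cosh r-\Lambda)$. Then $-\Lambda\leq w\leq0$ and $|\Delta w|\leq C$. By \eqref{lin}, $\Delta w\geq1$ over $\D_0$.

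Define $\chi(t)=\cos^2\big((t-t_0)/(2\sqrt\Lambda)\big)$ for $|t-t_0|\leq\pi\sqrt\Lambda$, and $\chi=0$ elsewhere. This function is $C^{1,1}$ and $\chi''\geq-\chi/(2\Lambda)$. For $|t_0|$ large, $\chi(h)$ vanishes near $\partial\Sigma$, so
\[
\int\chi(h)\Delta w=\int w\,\chi''(h)|\nabla h|^2\leq\frac12\int_{F^{-1}(\operatorname{supp}\zeta)}\chi(h).
\]
The contributions from outside $F^{-1}(\D_0)$ are bounded by the estimate in the cusps. Therefore $\int_{F^{-1}(\D_0)}\chi(h)\leq C$. For bounded $t_0$ the same bound follows from properness. \qed

\begin{step}\label{growth}
The set $\pain^f\Sigma$ lies in finitely many vertical lines if and only if $\Sigma$ has quadratic area growth. In that case $\Sigma$ has finitely many ends.
\end{step}

\noindent\emph{Proof of Step \ref{growth}.}
The set $(\D\times\R)\cap B_R$ is covered by $CR^2$ unit balls. So \eqref{confined} and Step \ref{area} give quadratic area growth.

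Conversely, suppose that $\Area X^{-1}(B_R)\leq C_1R^2$. The ambient curvature is nonpositive, so the monotonicity formula applies. If a ball of radius $r$ about $X(q)$ misses $X(\partial\Sigma)$, the component of its preimage through $q$ has area at least $\pi r^2$.

Suppose that $\pain^f\Sigma$ meets $k$ distinct vertical lines. Around their base points choose half-planes which miss a neighborhood of $F(\partial\Sigma)$ and have disjoint closures in $\hd\cup\pain\hd$. For all large $R$, Step \ref{hull} provides a point $q_i$ over each of them, at bounded height, with $F(q_i)$ at distance $R$ from $o$. The mutual distances of the $F(q_i)$ are at least $2R-C$. We thus obtain $k$ disjoint balls of radius $R-C$, centered at the $X(q_i)$, which lie in $B_{2R+C}$ and miss $X(\partial\Sigma)$. Letting $R\to\infty$ gives $k\leq4C_1/\pi$.

Finally, let $B_{R_0}$ contain $X(\partial\Sigma)$. Every unbounded component of $\Sigma\setminus X^{-1}(\overline B_{R_0})$ has a point on $\partial B_R$ for large $R$, and hence area at least $\pi(R-R_0)^2$ in $B_{2R}$. So there are at most $4C_1/\pi$ ends. \qed

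\medskip

From now on $\pain^f\Sigma\subset\{p_1,\dots,p_k\}\times\R$.

\begin{step}\label{genus}
We have $(2)\Leftrightarrow(3)\Rightarrow(1)$.
\end{step}

\noindent\emph{Proof of Step \ref{genus}.}
By Step \ref{growth}, finite genus implies finite topology. As $K\leq0$, the equivalence $(2)\Leftrightarrow(3)$ follows from (A).

For empty boundary, $(3)\Rightarrow(1)$ is proved in \cite{BS}. In general, (3) and \eqref{basic} show that $|A|^2$ and $n_3^2$ are integrable. The small total curvature estimate \cite{CS} gives $|A|\to0$ at infinity. Since $|\nabla n_3|\leq|A|$, also $n_3\to0$. So the potential of $L$ is negative outside a smooth compact domain. The index of $\Sigma$ is at most the Neumann index of that domain, which is finite. \qed

\medskip

In the rest of the proof $\Sigma$ has finite index. By (C), $|A|$ is bounded. Hence intrinsic disks of a fixed radius, away from $\partial\Sigma$, are graphs with uniformly bounded geometry. The interior gradient estimate for \eqref{lin}, with \eqref{cusp} and \eqref{tilt}, gives
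\begin{equation}\label{decay}
n_3^2\leq\eps\leq Ce^{-2b}\qquad\text{for }b\geq1 .
\end{equation}
Fix $b_0\geq1$ such that $\eps\leq1/2$ for $b\geq b_0$. There $\Pi$ is a proper local diffeomorphism, hence a finite covering of the half-plane $\{b\geq b_0\}$. We call its sheets \emph{wings}.

The closure $\Sigma_0$ of the complement of all the wings is the \emph{core}. It contains the critical points of $h$. The function $h$ is proper on $\Sigma_0$, and each wing meets each level set of $h$ in a single ray. Also $h$ is not constant, by \eqref{confined}, so its critical points are isolated.

\begin{step}\label{limit}
\begin{enumerate}
\item[(a)] A connected subset of $\Sigma_0$ on which $h$ oscillates by at most $\ell$ has diameter at most $C(\ell)$ for the distance of $\Sigma$.
\item[(b)] Let $q_j$ be critical points of $h$ with $h(q_j)\to+\infty$. Translate $(\Sigma,q_j)$ vertically by $-h(q_j)$. Then a subsequence converges smoothly, in the pointed sense, to a vertical graph $\Sigma_\infty$ with $n_3\neq0$. Its domain $\Omega$ is an ideal polygon with vertices among the $p_i$.
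\end{enumerate}
\end{step}

\noindent\emph{Proof of Step \ref{limit}.}
Intrinsic disks of a small fixed radius have area bounded below. By Step \ref{area}, the set in (a) contains the centers of only a bounded number of disjoint such disks. Since the set is connected, (a) follows.

In (b), the points $F(q_j)$ are bounded and so is $|A|$. Hence a subsequence converges to a complete oriented minimal surface $\Sigma_\infty$ without boundary. It is stable by (C). By Step \ref{area} its intrinsic balls have at most quadratic area growth, so it is parabolic. It has a horizontal tangent plane, so by (D) it is a vertical graph. Its domain lies in $\D$ and is bounded by complete geodesics, and these must end at the points $p_i$. \qed

\medskip

\noindent\textbf{Notation.} A \emph{leaf} is a component of a level set of $h$. It consists of a compact connected subset of the core and finitely many rays in the wings. It is \emph{singular} if it contains a critical point of $h$.

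Let $T$ be a large regular value of $h$, such that $\{h>T\}$ is stable and misses $\partial\Sigma$. The complement of the singular leaves in $\{h>T\}$ is a disjoint union of \emph{bands}. Each band is fibered trivially by $h$ over an interval, with leaves as fibers. At each end of this interval the band either abuts a singular leaf, or reaches the level $T$, or goes up to $+\infty$.

We regard the singular leaves as the vertices, and the bands as the edges, of a graph (the Reeb graph of $h$). Only finitely many vertices and edges meet a given slab. If the leaves of an edge $E$ are lines, they all run between the same two wings. When these wings lie over distinct cusps, we denote by $\gamma(E)$ the geodesic joining the corresponding points $p_i$.

\begin{step}\label{polygon}
If $T$ is large, each vertex $\Gamma$ has the following properties.
\begin{enumerate}
\item[(a)] The function $n_3$ has a constant sign $\sigma(\Gamma)$ on $\Gamma\cap\Sigma_0$.
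\item[(b)] The leaves of the edges at $\Gamma$ are lines, and $E\mapsto\gamma(E)$ is a bijection from these edges onto the sides of an ideal polygon $\Omega(\Gamma)$.
\item[(c)] If $E$ joins $\Gamma$ to $\Gamma'$ and $\sigma(\Gamma)=\sigma(\Gamma')$, then $\Omega(\Gamma)$ and $\Omega(\Gamma')$ lie on opposite sides of $\gamma(E)$.
\end{enumerate}
\end{step}

\noindent\emph{Proof of Step \ref{polygon}.}
It suffices to consider a sequence of vertices $\Gamma_j$ whose heights tend to $+\infty$, and to argue along a subsequence. Choose critical points $q_j\in\Gamma_j$ and apply Step \ref{limit}. The set $\Gamma_j\cap\Sigma_0$ stays within a bounded distance of $q_j$. So for large $j$ it lies in a disk of $\Sigma$ on which $n_3\neq0$ and $F$ is injective. This proves (a). Since $h$ is harmonic, it also shows that $\Gamma_j$ has no cycle. Thus $\Gamma_j$ is a tree, with at least four ends, all of which are rays in wings.

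We claim that these rays lie over distinct cusps. Otherwise two distinct wings over the same cusp meet $\Gamma_j$ for infinitely many $j$. The curves $\{b=b_0+1\}$ in these wings are at distance at least $2$ from each other in $\Sigma$. They converge to two disjoint curves of $\Sigma_\infty$, each parametrized by the height $t\in\R$. The sides of $\Omega$ which meet the cusp are vertical half-lines, so $I=\Omega\cap\{b=b_0+1\}$ is an interval. Each curve projects injectively into $I$, and the height is unbounded at both of its ends. So each projects onto $I$. This is impossible, because $\Sigma_\infty$ is a graph.

Therefore $F$ embeds $\Gamma_j$ in $\hd$ as a tree whose ends converge to distinct points $p_i$. Let $\Omega(\Gamma_j)$ be the polygon spanned by these points. The edges at $\Gamma_j$ run along the lines of the tree which join consecutive ends. Near $\Gamma_j\cap\Sigma_0$ the map $F$ preserves or reverses the orientation, according as $\sigma(\Gamma_j)$ is $+1$ or $-1$. So consecutive ends correspond to consecutive vertices of the polygon, which gives (b).

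Moreover, orient the leaves of an edge $E$ at $\Gamma_j$ so that $\Gamma_j$ is on their left in $\Sigma$, and orient $\gamma(E)$ accordingly. Then $\Omega(\Gamma_j)$ is on the left of $\gamma(E)$ if $\sigma(\Gamma_j)=1$, and on its right otherwise. The two endpoints of an edge lie on opposite sides of its leaves, so (c) follows. \qed

\medskip

An edge with two endpoints is called \emph{direct} if their signs agree, and \emph{reversing} if they differ. A \emph{cluster} is a maximal set of vertices connected by direct edges.

\begin{step}\label{cluster}
Every cluster is finite.
\end{step}

\noindent\emph{Proof of Step \ref{cluster}.}
Consider a path of direct edges $E_1,E_2,\dots$ with $E_{i+1}\neq E_i$. Let $\Gamma_i$ be the vertex between $E_i$ and $E_{i+1}$, and let $H_i$ be the half-plane bounded by $\gamma(E_i)$ which contains $\Omega(\Gamma_i)$. By Step \ref{polygon}, $\gamma(E_{i+1})$ is another side of $\Omega(\Gamma_i)$, and $\Omega(\Gamma_{i+1})$ lies beyond it. Hence $H_{i+1}\subsetneq H_i$.

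Only finitely many geodesics join the points $p_i$, so the length of the path is bounded in terms of $k$. Each vertex has finitely many edges, so the cluster is finite. \qed

\medskip

\noindent\textbf{Notation.} Let $E$ be a reversing edge and $\Gamma$ one of its endpoints. Put $\tau=|h-h(\Gamma)|$ on $E$, and let $s$ be a harmonic conjugate of $\tau$. Since $|\nabla h|^2\geq1/2$ on the wings, $(s,\tau)$ identifies $E$ conformally with a strip $\R\times(0,\ell)$.

Following \cite{HST,HR} we write $n_3=\tanh\omega$. By \eqref{basic}, the metric on $E$ is $\cosh^2\omega\,(ds^2+d\tau^2)$, and
\[
\cosh^2\omega\; L=\Delta_0-1+V,\qquad V=\frac{2|D\omega|^2}{\cosh^2\omega}\geq0 .
\]
The equation $Ln_3=0$ becomes $\Delta_0\omega=\sinh\omega\cosh\omega$.

On a unit disk, $\log\big(5/(1-|z|^2)\big)$ is a supersolution of this equation. Hence $|\omega|\leq\log5$ for $1\leq\tau\leq\ell-1$. Moreover $|\omega|$ is a subsolution of $\Delta_0-1$. The maximum principle and the interior gradient estimate give, as in \cite{HR},
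\begin{equation}\label{omega}
|\omega|+|D\omega|\leq Ce^{-\min(\tau,\ell-\tau)}\qquad\text{for }2\leq\tau\leq\ell-2 .
\end{equation}
We may therefore fix $\rho\geq2$, independent of $E$, such that
\begin{equation}\label{pot}
0\leq V\leq\tfrac12e^{-\min(\tau-\rho,\,\ell-\rho-\tau)}\quad\text{on }S_E=\R\times[\rho,\ell-\rho].
\end{equation}
If $\ell>2\rho$, let $g_E$ be the bounded solution of $Lg_E=0$ on $S_E$ with $g_E=0$ for $\tau=\rho$ and $g_E=n_3$ for $\tau=\ell-\rho$. We put
\[
J(E,\Gamma)=\int_\R n_3(s,\rho)\,\partial_\tau g_E(s,\rho)\,ds .
\]

\begin{step}\label{sign}
If $T$ is large, then for every reversing edge $E$ and either endpoint $\Gamma$ we have $\ell>2\rho$, the integral $J(E,\Gamma)$ converges absolutely, and $J(E,\Gamma)<0$.
\end{step}

\noindent\emph{Proof of Step \ref{sign}.}
Again we consider a sequence $(E_j,\Gamma_j)$ whose heights tend to $+\infty$, and argue along a subsequence. Replacing $n_3$ by $-n_3$ does not change $J$, so we assume $\sigma(\Gamma_j)=1$.

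The part of the core formed by $E_j$ and its two endpoints is connected, and contains critical points with $n_3=1$ and with $n_3=-1$. By Step \ref{limit}, the distance between these points tends to infinity. Hence $\ell_j\to\infty$.

Put $\alpha_j(s)=n_3(s,\rho)$ and $\beta_j(s)=n_3(s,\ell_j-\rho)$, and choose the origin of $s$ so that $(0,\rho)\in\Sigma_0$. We claim that
\begin{equation}\label{tails}
|\alpha_j(s)|+|\beta_j(s)|\leq Ce^{-|s|/2}.
\end{equation}
The line $\tau=\rho$ meets the core in an interval $I$. The rectangle $I\times[\rho-1,\rho+1]$ has area at least $2|I|$. Its image has bounded diameter, because $|\omega|\leq\log 5$ on it. So $|I|\leq C$ by Step \ref{area}. The same holds on the line $\tau=\ell_j-\rho$.

The curve $\tau\mapsto F(0,\tau)$ has speed $|\sinh\omega|$. By \eqref{omega} its length on $[\rho,\ell_j-\rho]$ is bounded. So the point $(0,\ell_j-\rho)$ lies in the core, or in a wing at a bounded value of $b$. In a wing we have
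\[
|\partial_sb|^2=\cosh^2\omega\,\frac{1-\eps}{1-n_3^2}\geq\frac12 .
\]
Therefore, on both lines, the points with $|s|\geq C$ lie in wings and satisfy $b\geq|s|/2-C$. Now \eqref{tails} follows from \eqref{decay}.

By Step \ref{limit}(a) and \eqref{omega}, for fixed $s$ the point $(s,\rho)$ stays within a bounded distance of a critical point of $\Gamma_j$. So Step \ref{limit}(b) shows that a subsequence of $\alpha_j$ converges locally uniformly to a positive function. In the same way, using the other endpoint, $\beta_j$ converges locally uniformly to a negative function. By \eqref{tails} both sequences converge in $L^1(\R)$. In view of \eqref{pot}, Proposition \ref{strip} of the Appendix gives the assertion for large $j$. \qed

\begin{step}\label{end}
The function $h$ has finitely many critical points, and $\Sigma$ has finite genus.
\end{step}

\noindent\emph{Proof of Step \ref{end}.}
Fix $T$ as in Steps \ref{polygon} and \ref{sign}, and suppose that there are infinitely many critical points in $\{h>T\}$. By Step \ref{cluster} there are infinitely many clusters. Only finitely many edges reach the level $T$, so some cluster $\mathcal K$ is adjacent to none of them.

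Each edge adjacent to $\mathcal K$ is then direct, or reversing, or goes up to $+\infty$. A lowest vertex of $\mathcal K$ has a downward edge, and that edge is reversing. Let $E_1,\dots,E_m$, with $m\geq1$, be the reversing edges adjacent to $\mathcal K$. Each $E_i$ has exactly one endpoint $\Gamma_i$ in $\mathcal K$, from which we measure $\tau$.

We define a function $f$ on $\Sigma$. On the vertices of $\mathcal K$, and on the adjacent edges which are not reversing, we put $f=n_3$. On $E_i$ we put
\[
f=\begin{cases} n_3&\text{for }\tau\leq\rho,\\ n_3-g_{E_i}&\text{on }S_{E_i},\\ 0&\text{for }\tau\geq\ell-\rho.\end{cases}
\]
Elsewhere we put $f=0$. Then $f$ is bounded, locally Lipschitz and supported in $\{h>T\}$. It satisfies $Lf=0$ away from the boundary lines of the strips $S_{E_i}$.

Quadratic area growth provides compactly supported logarithmic cutoff functions $0\leq\eta_j\leq1$ with $\eta_j\to1$ and $\int|\nabla\eta_j|^2\to0$. We integrate by parts. The lines $\tau=\ell-\rho$ contribute nothing, because $f$ vanishes on them. We obtain
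\[
Q(\eta_jf)=\int_\Sigma f^2|\nabla\eta_j|^2+\sum_{i=1}^m\int_\R\big(\eta_j^2\,n_3\,\partial_\tau g_{E_i}\big)(s,\rho)\,ds .
\]
The right side tends to $\sum_iJ(E_i,\Gamma_i)$, which is negative by Step \ref{sign}. This contradicts the stability of $\{h>T\}$.

After a reflection in a slice, the same argument applies to large negative heights. As $h$ is proper on the core, it has finitely many critical points. Outside a large slab, $\Sigma$ is therefore a finite union of bands. Inside the slab it is a compact surface with finitely many half-strips attached. So $\Sigma$ has finite genus. This proves $(1)\Rightarrow(2)$ and completes the proof of Theorem \ref{main}. \qed

\bigskip

\noindent\emph{Proof of Theorem \ref{two}.}
By (C) we may assume that $|A|$ is bounded. Let $P=\gamma\times\R$, and define $\D$ using the two endpoints of $\gamma$.

We first check that \eqref{confined} still holds. Otherwise, choose $q\in\Sigma$ and a half-plane $H\ni F(q)$ whose closure in $\hd\cup\pain\hd$ misses that of $\D$. Take $f$ and $Z$ as in Step \ref{hull}. The set $X(\Sigma)\cap Z$ has bounded height and no asymptotic point, so it is bounded. Let $q_j$ be a maximizing sequence for $f$ on $X^{-1}(Z)$. These points stay away from $\partial\Sigma$. Since $|A|$ is bounded, a subsequence of the disks of a fixed radius about the $q_j$ converges to a minimal disk. On it $f$ has an interior maximum in $Z$, which was excluded in Step \ref{hull}.

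Hence $u$, the hyperbolic sine of the signed distance to $P$, is bounded on $\Sigma$. Let $q_j$ diverge in $\Sigma$. Translating along $\gamma$ and vertically, we bring $X(q_j)$ into a bounded set without changing $u$. A subsequence converges to a complete minimal surface without boundary and with bounded curvature. On it $u$ is bounded and $\Delta u^2\geq2u^2$, by \eqref{lin}. The Omori--Yau maximum principle gives $u\equiv0$ on the limit. Thus $u\to0$ and $\nabla u\to0$ at infinity in $\Sigma$.

Outside a compact set, the nearest point projection from $\Sigma$ to the flat plane $P$ is therefore a local diffeomorphism which changes lengths by a factor between $1/2$ and $2$. So the metric of $\Sigma$ is bi-Lipschitz to a complete metric which is flat outside a compact set. By (A), $\Sigma$ has finite topology and at most quadratic intrinsic area growth. By (A) again it has finite total curvature, and by (B) it is proper.

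Theorem \ref{main} and (C) now show that each end is represented by a stable, oriented, properly immersed annulus. The main theorem of \cite{SET} states that such an annulus, with finite asymptotic boundary in $\pain P$, converges to $P$, and that it is a horizontal graph outside a compact set if it is embedded. \qed

\section{Appendix}

\begin{prop}\label{strip}
Let $G_j\to\infty$, and let $V_j$ be smooth functions on the strips $\R\times[0,G_j]$ such that
\[
0\leq V_j(s,\tau)\leq W_j(\tau):=\tfrac12e^{-\min(\tau,G_j-\tau)} .
\]
Let $\alpha_j,\beta_j$ be bounded continuous functions which converge in $L^1(\R)$ to $\alpha\geq0$ and $\beta\leq0$, with $\alpha,\beta\neq0$. Let $g_j$ be the bounded solution of
\[
(\Delta_0-1+V_j)g_j=0,\qquad g_j(\cdot,0)=0,\qquad g_j(\cdot,G_j)=\beta_j .
\]
Then the integral $\int_\R\alpha_j\,\partial_\tau g_j(s,0)\,ds$ converges absolutely, and it is negative for large $j$.
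\end{prop}

\begin{proof}
We drop the index on $G$, $V$ and $W$. For a potential $0\leq U\leq1/2$, the Dirichlet problem for $\Delta_0-1+U$ on the strip has a unique bounded solution and obeys the maximum principle. Let $\mathcal T_U\varphi=\partial_\tau g(\cdot,0)$, where $g$ is the solution with boundary values $0$ at $\tau=0$ and $\varphi$ at $\tau=G$. For bounded, continuous, integrable $\varphi\geq0$, the maximum principle gives
\[
0\leq\mathcal T_0\varphi\leq\mathcal T_V\varphi\leq\mathcal T_W\varphi .
\]

The two outer operators commute with translations in $s$. Put $\kappa=\sqrt{1+\xi^2}$. Then $\mathcal T_0$ is the convolution with
\[
\mathcal P(s)=\frac1{2\pi}\int_\R e^{is\xi}\frac{\kappa}{\sinh\kappa G}\,d\xi ,
\]
and $0\leq\mathcal P\leq\mathcal P(0)$. As $G\to\infty$ the normalized weight $\kappa/\sinh\kappa G$ concentrates at $\xi=0$. Hence $\mathcal P(s)/\mathcal P(0)\to1$ locally uniformly.

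The Fourier multiplier of $\mathcal T_W$ is $1/y(G)$, where
\[
y''=(\kappa^2-W)y,\qquad y(0)=0,\qquad y'(0)=1 .
\]
Let $y_0(\tau)=\kappa^{-1}\sinh\kappa\tau$. Then $0\leq y\leq y_0$, and $y_0(G-\tau)y_0(\tau)\leq y_0(G)/2$. Since $\int_0^GW\leq1$, variation of constants gives
\[
y(G)=y_0(G)-\int_0^Gy_0(G-\tau)W(\tau)y(\tau)\,d\tau\geq\tfrac12y_0(G).
\]
Consequently
\[
\mathcal P*\varphi\leq\mathcal T_V\varphi\leq2\mathcal P(0)\|\varphi\|_{L^1}.
\]
In particular $\mathcal T_V\beta_j$ is bounded, so the integral converges absolutely.

We split $\alpha_j$ and $\beta_j$ into positive and negative parts, and discard the term $-\int\alpha_j^-\,\mathcal T_V\beta_j^+\leq0$. This gives
\begin{align*}
\frac1{\mathcal P(0)}\int\alpha_j\,\mathcal T_V\beta_j\leq{}&-\iint\alpha_j^+(s)\frac{\mathcal P(s-s')}{\mathcal P(0)}\beta_j^-(s')\,ds\,ds'\\
&+2\|\alpha_j^+\|_{L^1}\|\beta_j^+\|_{L^1}+2\|\alpha_j^-\|_{L^1}\|\beta_j^-\|_{L^1}.
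\end{align*}
Since $\alpha_j^-$ and $\beta_j^+$ tend to $0$ in $L^1$, the right side tends to $-\|\alpha\|_{L^1}\|\beta\|_{L^1}<0$.
\end{proof}

\end{document}
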